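\documentclass[11pt,leqno,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{Curl}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L^2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
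\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\hH}{\widehat{\mathcal H}}
\newcommand{\hG}{\widehat G}
\newcommand{\mm}{\mathsf m}
\newcommand{\ee}{\mathsf e}
\newcommand{\pp}{\mathsf p}
\newcommand{\nn}{\mathbf n}
\newcommand{\bP}{\mathbf P}
\newcommand{\bU}{\mathbf U}

\title[A hybrid dimer through its resonances]{Electromagnetic waves generated by a hybrid dimer:\\ the sharp Foldy--Lax error and an expansion valid through the resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
A dielectric and a plasmonic nano-particle of size $a$, at distance $a^t$ and detuned by $a^h$ from a common resonance, scatter like a system of coupled dipoles. Cao, Ghandriche and Sini proved this for $t,h\in(0,1)$ with $h<4-4t$. We show that their Foldy--Lax system is valid for all $0\le t<1$ and $0<h<2$, with absorption assumed only on two critical curves. This range includes a regime of strong coupling. We find the optimal exponent of the error at every point of the range, and we show that the system fails for $h\ge2$. We then derive a corrected system. For modes with non-zero dipole moments, it has the optimal relative error $\OO(a)$ uniformly in the detunings, even for lossless particles at the resonance peaks. It also applies to arbitrary modes and arbitrary gaps, including touching particles, when the absorption is much larger than $a^2$. This threshold is sharp.
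\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

\subsection{Motivation}

A small particle of negative permittivity can resonate as an electric dipole, and a small particle of large positive permittivity as a magnetic dipole, see \cite{ALZ,ARYZ}. A hybrid dimer contains one particle of each kind, tuned to the same frequency. It responds to both incident fields, which makes it a natural cell for media with prescribed permittivity and permeability.

Cao, Ghandriche and Sini \cite{CGS} considered particles of size $a$, at a distance of order $a^t$, with detunings of order $a^h$. Under the conditions
\begin{equation}\label{old}
0<t<1,\qquad 0<h<\min(1;\,4-4t),
\end{equation}
they approximated the scattered wave by four dipoles, with the error $\OO(a^{\min(3;\,7-2h-3t;\,10-2h-7t)})$. In this range each particle behaves, to leading order, as if it were alone. The present work treats three situations that \eqref{old} excludes.
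\begin{enumerate}
\item \textit{Strong coupling.} The interaction exceeds the detuning, so it changes the dominant field and cannot be treated as a perturbation.
\item \textit{The resonance peaks.} The detuning is arbitrarily small, and only radiation limits the response.
\item \textit{Small gaps.} The distance is of order $a$ or smaller, and all electrostatic multipoles interact.
\end{enumerate}

\subsection{Main results}

Let $D=D_1\cup D_2$. Let $\eta$ be equal to a constant $\eta_m$ in $D_m$ and to zero outside $D$. We look for $E,H\in\mathbb H_{loc}(\Curl)$ such that
\begin{equation}\label{maxwell}
\Curl E-ikH=0,\qquad \Curl H+ik(1+\eta)E=0\qquad\text{in }\mathbb R^3,
\end{equation}
and such that $(E^s,H^s):=(E-E^{Inc},H-H^{Inc})$ obeys the Silver--M\"uller radiation condition. The incident field is a \emph{plane wave}:
\[
E^{Inc}=\pp\,e^{ik\theta\cdot x},\qquad H^{Inc}=(\theta\times\pp)\,e^{ik\theta\cdot x},\qquad \theta,\pp\in\mathbb S^2,\quad\theta\cdot\pp=0.
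\]
The far field is defined by $E^s(x)=|x|^{-1}e^{ik|x|}(E^\infty(\hat x)+\OO(|x|^{-1}))$, where $\hat x=x/|x|$.

Put $\Phi_k(x):=e^{ik|x|}/(4\pi|x|)$ and $\Upsilon_k:=\Phi_kI+k^{-2}\nabla\nabla\Phi_k$. Dipoles at $z_1,z_2$ with moments $\bU=(Q_1,R_1,Q_2,R_2)$ generate the fields
\begin{align*}
E^s_{\bU}(x)&:=k^2\sum_{m=1}^2\big[\Upsilon_k(x-z_m)R_m+\nabla\Phi_k(x-z_m)\times Q_m\big],\\
E^\infty_{\bU}(\hat x)&:=\frac{k^2}{4\pi}\sum_{m=1}^2e^{-ik\hat x\cdot z_m}\big[(I-\hat x\otimes\hat x)R_m+ik\,\hat x\times Q_m\big].
\end{align*}
For moments depending on $(\theta,\pp)$, we set
\[
\Err(\bU):=\sup\big(|E^s(x)-E^s_{\bU}(x)|+|E^\infty(\hat x)-E^\infty_{\bU}(\hat x)|\big),\qquad \|E^\infty\|:=\sup|E^\infty(\hat x)|.
\]
The suprema run over $\theta$, $\pp$, $\hat x$ and over $\operatorname{dist}(x,D)\ge1$. Any other fixed positive distance would do.

\begin{assumption}\label{A1}\
\begin{enumerate}
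\item \textit{The dimer.} The particles $D_m=z_m+aB_m$ are disjoint, and $B_1,B_2$ are fixed bounded Lipschitz domains. We have $|z_m|\lesssim1$ and $|z_1-z_2|\gtrsim a$. The closures of $D_1$ and $D_2$ may touch.
\item \textit{The permittivities and the frequency.} The wave number $k$ lies in a fixed compact subset of $(0,\infty)$. For fixed numbers $\lambda_1>0$, $0<\lambda_2<1$ and $0<\delta<\min(\lambda_1;\lambda_2)$, the detunings
\[
\sigma_1:=\frac1{k^2a^2\eta_1}-\lambda_1,\qquad \sigma_2:=\frac1{\eta_2}+\lambda_2
\]
satisfy $|\sigma_m|\le\delta/2$.
\end{enumerate}
\end{assumption}

Throughout, $a$ is small, and the constants in $\OO$, $\lesssim$ and $\simeq$ depend only on the fixed data. The materials are \emph{passive} if $\Im\eta_m\ge0$, that is, if
\[
\ell:=\min(-\Im\sigma_1;\,-\Im\sigma_2)\ge0.
\]
We use the scaled quantities
\[
\kappa:=ka,\qquad \rho:=\frac a{|z_1-z_2|},\qquad \nn:=\frac{z_1-z_2}{|z_1-z_2|},\qquad \Omega_m:=a^{-1}D_m,\qquad\Omega:=\Omega_1\cup\Omega_2 .
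\]
The space of vector fields $\LL(\Omega)$ is the orthogonal sum of
\[
X:=\mathbb H_0(\div=0)(\Omega_1),\qquad Y:=\nabla H^1(\Omega_1),\qquad Z:=\LL(\Omega_2),
\]
where $X$ consists of the divergence-free fields with zero normal trace. The projectors are denoted by $P_X,P_Y,P_Z$. The Newtonian and Magnetization operators on $\LL(\Omega)$ are $N^\kappa F:=\Phi_\kappa*F$ and $\cM F:=-\nabla\div N^0F$. We write $N_X$ for the compression of $N^0$ to $X$, and $\cM_Y,\cM_Z$ for the compressions of $\cM$ to $Y,Z$. Up to translation, these three self-adjoint operators depend only on the shapes, and $\cM_Y$ is coercive (Lemma \ref{lem-op}). The dipole moments of a field are
\[
\ee F:=\int F(y)\,dy\qquad\text{and, when }\ee F=0,\qquad \mm F:=\frac12\int y\times F(y)\,dy.
\]

\begin{assumption}[The shapes]\label{A2}
The numbers $\lambda_1$ and $\lambda_2$ are eigenvalues of $N_X$ and $\cM_Z$, respectively, at distance more than $2\delta$ from the rest of their spectra. Denote the eigenspaces by $V_1$ and $V_2^0$. The maps $\mm_1:=\mm|_{V_1}$ and $\ee_2:=\ee|_{V_2^0}$ are injective.
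\end{assumption}

For a simple eigenvalue, injectivity is the non-vanishing of the moment that is assumed in \cite{CGS}. It also holds for the triple dipolar eigenvalues of balls. Let $\mm_2$ be the restriction of $\mm$ to $\mathbb H_0(\div=0)(\Omega_2)$. The polarization tensors of \cite{CGS}, summed over multiplicities, are
\[
\bP_1^{(1)}:=\mm_1\mm_1^*,\qquad \bP_1^{(2)}q:=\ee\,\cM_Y^{-1}q\quad(q\in\C^3),\qquad \bP_2^{(1)}:=\mm_2\mm_2^*,\qquad \bP_2^{(2)}:=\ee_2\ee_2^*.
\]
The Foldy--Lax system of \cite{CGS} for $\tilde\bU=(\tilde Q_1,\tilde R_1,\tilde Q_2,\tilde R_2)$ reads
\begin{equation}\label{FL}
\tilde Q_1=\frac{a^3}{k^2\sigma_1}\bP_1^{(1)}\mathsf C_1,\quad \tilde R_1=a^3\bP_1^{(2)}\mathsf E_1,\quad \tilde Q_2=\eta_2a^5\bP_2^{(1)}\mathsf C_2,\quad \tilde R_2=\frac{a^3}{\sigma_2}\bP_2^{(2)}\mathsf E_2,
\end{equation}
where, for $\{m,j\}=\{1,2\}$,
\begin{align*}
\mathsf E_m&:=E^{Inc}(z_m)+k^2\Upsilon_k(z_m-z_j)\tilde R_j+k^2\nabla\Phi_k(z_m-z_j)\times\tilde Q_j,\\
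\mathsf C_m&:=ikH^{Inc}(z_m)+k^4\Upsilon_k(z_m-z_j)\tilde Q_j+k^2\nabla\Phi_k(z_m-z_j)\times\tilde R_j.
\end{align*}
Our first result concerns this system in the regime
\begin{equation}\label{regime}
z_1-z_2=\alpha\,a^t\,\nn_0+\OO(a),\qquad \sigma_m=(c_m+o(1))\,a^h,
\end{equation}
where $\alpha>0$, $\nn_0\in\mathbb S^2$ and $c_1,c_2\in\C\setminus\{0\}$ are fixed. In the notation of \cite{CGS}, $c_1=\pm\lambda_1c_0$ and $c_2=\mp\lambda_2d_0$. The two \emph{critical curves} are
\[
h=6-6t\qquad\text{and}\qquad h=h_*(t):=\max(3-2t;\,2t).
\]

\begin{theorem}\label{thm-FL}
Let Assumptions \ref{A1}, \ref{A2} and \eqref{regime} hold, with $0\le t<1$ and $0<h<2$. If $(t,h)$ lies on a critical curve, suppose also that $\Im c_1<0$ and $\Im c_2<0$. Then, for small $a$, both \eqref{maxwell} and \eqref{FL} are uniquely solvable, and
\begin{equation}\label{abs}
\Err(\tilde\bU)\lesssim a^{3-h+\gamma},
\end{equation}
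where $\gamma>0$ is given by
\[
\gamma:=\begin{cases}
\min\big(h;\ 2-h;\ 4-3t-h;\ 7-7t-h\big)&\text{if }h\le6-6t,\\[2pt]
\min\big(2-h;\ 3t-2;\ h+5t-5;\ \max(1-t;\,1+t-h)\big)&\text{if }h\ge6-6t.
\end{cases}
\]
Moreover, $\|E^\infty\|\lesssim a^{3-h}$, and the error is small compared with the field itself:
\begin{equation}\label{rel}
\Err(\tilde\bU)\lesssim a^{\min(h;\,1-t;\,1-h/2)}\,\|E^\infty\|.
\end{equation}
\end{theorem}

To reach smaller detunings and smaller gaps, we attach to each polarization $v\in Z$ its electrostatic image $\cI v\in Y$ in the dielectric particle. Define
\[
\cI:=-\cM_Y^{-1}P_Y\cM|_Z,\qquad \cM_\sharp:=\cM_Z-\cI^*\cM_Y\cI,
\]
and, for $u\in X$, $w\in Y$, $v\in Z$,
\[
S(u+w+v):=\kappa^{-1}u+w+v+\cI v,\qquad \cD(u+w+v):=\big(\mm u,\ \ee w,\ \ee(v+\cI v)\big)\in\C^9.
\]
Let $\cT$ be the convolution on $\Omega$ with $T_\kappa:=\Phi_\kappa I+\kappa^{-2}\nabla\nabla(\Phi_\kappa-\Phi_0)$. Put $\tau:=\lambda_1+\sigma_1$ and
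\[
\cA_0:=(\tau-N_X)\oplus\cM_Y\oplus(\eta_2^{-1}+\cM_\sharp),\qquad \cW:=N_XP_X+\kappa^2S^*(\tau P_Y-\cT)S.
\]
Let $V_1$ be the spectral subspace of $N_X$ for $[\lambda_1-\delta,\lambda_1+\delta]$, and let $V_2$ be that of $\cM_\sharp$ for $[\lambda_2-\delta,\lambda_2+\delta]$. Let $P$ be the orthogonal projector onto $V:=V_1\oplus V_2$. Let $G$ be the inverse of $\cA_0$ on $V^\perp$, extended by zero on $V$. The corrected system is governed by the operator
\begin{equation}\label{defH}
\cH:=P\big(\cA_0+\cW-\cW G\cW+\cW G\cW G\cW\big)\big|_V .
\end{equation}
Only static problems have to be solved to form $\cH$.

\begin{theorem}\label{thm-unif}
Let Assumption \ref{A1} hold and let the materials be passive. In each of the two cases below, for small $a$, the problem \eqref{maxwell} is uniquely solvable and $\cH$ is invertible. Define $\bU$ by $Q_2:=0$ and
\begin{equation}\label{moments}
(kQ_1,R_1,R_2):=a^3\,\cD\big(\cH^{-1}P+G\big)\cD^*\big(iH^{Inc}(z_1),E^{Inc}(z_1),E^{Inc}(z_2)\big).
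\end{equation}
\begin{enumerate}[(i)]
\item Suppose that, for a fixed $b_0>0$,
\begin{equation}\label{bright}
|\cD c|\ge b_0\|c\|\qquad\text{for all }c\in V.
\end{equation}
Then $\dim V\le6$, and
\[
\Err(\bU)\lesssim a\,\big(a^3+\|E^\infty\|\big),\qquad a^3+\|E^\infty\|\simeq a^3\big(1+\|\cH^{-1}\|\big)\lesssim1.
\]
Under Assumption \ref{A2}, there is a constant $C_0$ such that \eqref{bright} holds whenever $|z_1-z_2|\ge C_0a$.
\item Suppose instead that $\ell\ge a^2$, with no condition on the spectra or on the gap. Then
\[
\Err(\bU)\lesssim a\,\ell^{-1/2}\big(a^3+\|E^\infty\|\big).
\]
\end{enumerate}
The constants and the threshold on $a$ do not depend on $\sigma_1,\sigma_2,z_1,z_2$.
\end{theorem}

The next result shows that \eqref{abs}, the condition $h<2$, the rate in (i) and the threshold $a^2$ in (ii) are optimal.

\begin{theorem}\label{thm-sharp}
Fix $k>0$. In (a) and (b), let $0\le t<1$ and $\sigma_1=\sigma_2=(1-i)a^h$.
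\begin{enumerate}[(a)]
\item If $0<h<2$, there is a dimer as in Theorem \ref{thm-FL} for which $\Err(\tilde\bU)$ is not $o(a^{3-h+\gamma})$.
\item If $h\ge2$, there are a dimer satisfying Assumptions \ref{A1}, \ref{A2} and \eqref{regime}, and a fixed superposition of plane waves, with the following property. The far field is $\OO(a)$, and, whenever \eqref{FL} is invertible, its prediction of the far field has an error $\gtrsim a$.
\item There is a dimer as in Theorem \ref{thm-unif}(i) for which $\Err(\bU)\gtrsim a(a^3+\|E^\infty\|)$ for every choice of the four moments $\bU$.
\item There is a dimer satisfying Assumption \ref{A1}, with $\ell=a^2$, for which $\Err(\bU)\gtrsim a^3+\|E^\infty\|$ for every choice of $\bU$. In particular, \eqref{bright} cannot be removed from Theorem \ref{thm-unif}(i).
\end{enumerate}
\end{theorem}

The dominant field and the peaks can be read from one explicit matrix on $V_1\oplus V_2^0$. Put $\Gamma:=(3\,\nn\otimes\nn-I)/(4\pi)$ and
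\begin{equation}\label{H0}
\cH_0:=\begin{pmatrix}\sigma_1&\kappa\rho^2\cC\\ \kappa\rho^2\cC^*&\sigma_2-\rho^6\cK\end{pmatrix},\qquad
\cC v:=\frac1{4\pi}\mm_1^*(\nn\times\ee_2v),\qquad \cK:=\ee_2^*\,\Gamma\,\bP_1^{(2)}\Gamma\,\ee_2 .
\end{equation}

\begin{corollary}\label{cor}\
\begin{enumerate}[(a)]
\item In Theorem \ref{thm-FL}, let $(t,h)$ lie off the critical curves, and form $\cC$ with $\nn=\nn_0$. Then $\Err(\bU)=o(a^{3-h})$ for
\[
Q_1=\frac{ia^{3-h}}{kc_1}\,\mm_1\Pi_1\mm_1^*H^{Inc}(z_1),\qquad R_2=\frac{a^{3-h}}{c_2}\,\ee_2\Pi_2\ee_2^*E^{Inc}(z_2),\qquad R_1=Q_2=0,
\]
where $(\Pi_1,\Pi_2)$ are the orthogonal projectors onto the following spaces:
\[
\begin{array}{c|cc}
&h<6-6t&h>6-6t\\ \hline
h<h_*(t)&(V_1,\ V_2^0)&(V_1,\ \{0\})\\
h>h_*(t)&(\ker\cC^*,\ \ker\cC)&(\ker\cC^*,\ \{0\})
\end{array}
\]
\item Let Assumptions \ref{A1} and \ref{A2} hold, with $a$ and $\rho$ small. For each eigenvalue $\nu$ of the self-adjoint matrix $\cH_0|_{\sigma_1=\sigma_2=0}$, there is a real $\sigma=-\nu+\OO(a^2+a\rho^3+\rho^7)$ such that $\|E^\infty\|\simeq1$ when $\sigma_1=\sigma_2=\sigma$.
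\end{enumerate}
\end{corollary}

\subsection{Discussion about the results}

The closest earlier result is \cite[Theorem 1.1]{CGS}. The model, the tensors and the system \eqref{FL} come from that paper. In the range \eqref{old}, the bound \eqref{abs} coincides with the one given there, and Theorem \ref{thm-sharp} shows that it is optimal for \eqref{FL}. For passive materials, the moments \eqref{moments} reduce the error to $\OO(a^{4-h})$, which is strictly better throughout \eqref{old}. In the range \eqref{old}, our proof of \eqref{abs} does not use the injectivity in Assumption \ref{A2}, and it is uniform in $\nn_0$.

The same authors later treated clusters of many dimers \cite{CGS-cluster} under the condition $9/5<h<\min(2;\,5-8t)$. This forces $t<2/5$, so each dimer stays below both critical curves. Clusters are not considered here.

Corollary \ref{cor} describes two effects that occur beyond these curves.
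\begin{enumerate}
\item For $h>6-6t$, the image of the plasmon shifts it out of resonance, and the electric dipole disappears from the order $a^{3-h}$.
\item For $h>h_*(t)$, the electric and magnetic modes hybridize, and only their uncoupled parts can remain at that order. If $1/2<t<3/4$ and $\cC\ne0$, the common resonance splits, with peaks at $\sigma=\pm\kappa\rho^2\|\cC\|(1+o(1))$. Their height does not tend to zero with $a$.
\end{enumerate}

Optimality in Theorem \ref{thm-sharp} refers to the class of all admissible dimers. As in \cite{CGS}, the points $z_m$ need not be centers of symmetry, and the examples in (a) and (c) use this freedom. Better rates for centered symmetric particles are not excluded.

Several ideas in the proofs are known. The splitting of the volume integral equation along the Helmholtz decomposition is used in \cite{ALZ,CGS}. The reduction to $V$ is the Schur complement, or Feshbach, method, see \cite{SZ}. Size-dependent shifts and radiative widths of plasmonic and dielectric modes are studied in \cite{ARYZ,FMR}. Estimates that are uniform across a resonance were obtained for a bubble in \cite{LS}, and for elastic resonators in \cite{Gao}, where a Schur complement separates bright and dark modes. Our argument relies on two further facts about the hybrid dimer. First, a magnetic and an electric dipole cannot cancel each other's radiation, however close they are (Proposition \ref{prop-energy}). Second, after a suitable weighting, $\cH_0$ has a bounded inverse even when the coupling is strong (Proposition \ref{prop-stab}).

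The paper is arranged as follows. Section \ref{sec-pre} rewrites the problem and states the a-priori estimates. Section \ref{sec-alg} states the properties of the algebraic systems. The main results are deduced in Section \ref{sec-main}. Sections \ref{sec-pf-pre} and \ref{sec-pf-alg} prove the statements of Sections \ref{sec-pre} and \ref{sec-alg}. Section \ref{sec-app} collects the spectral data of balls and spheroids.

\section{Some preliminaries and a-priori estimates}\label{sec-pre}

From now on, Assumption \ref{A1} is in force. We write $(F,F'):=\int F\cdot F'$ for the bilinear pairing and $\langle F,F'\rangle:=(F,\overline{F'})$ for the inner product. The operators $S$, $\cD$ and $P$ are real. The operators $\cA_0$, $\cW$ and $G$ are symmetric for the bilinear pairing. For a vector field $g$, we put
\[
f_g:=S^*\big[g(a\,\cdot)|_\Omega\big],\qquad b(g):=\big(k^{-1}\Curl g(z_1),\ g(z_1),\ g(z_2)\big)\in\C^9 .
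\]

\subsection{Lippmann--Schwinger formulation}

\begin{proposition}\label{prop-LS}
Let $\cA:=\cA_0+\cW$. Through the relation $SU=(\eta E)(a\,\cdot)$, the problem \eqref{maxwell} is equivalent to the equation $\cA U=f_{E^{Inc}}$ in $\LL(\Omega)$.
\end{proposition}

\begin{proof}
The problem \eqref{maxwell} is equivalent to the equation $E=E^{Inc}+(k^2+\nabla\div)\Phi_k*(\eta E)$ in $\LL(D)$, and this formula extends $E$ to $\mathbb R^3$; see \cite{Kirsch}. For $J:=(\eta E)(a\,\cdot)$, the equation becomes
\[
(\eta^{-1}+\cM-\kappa^2\cT)J=E^{Inc}(a\,\cdot),
\]
where $\eta$ now stands for $\eta_m$ on $\Omega_m$. The operator $\cM$ is the compression to $\Omega$ of the orthogonal projector of $\LL(\mathbb R^3)$ onto gradients. Hence $0\le\cM\le1$, and $\cM$ vanishes on $X$. Since $P_Y\cM(v+\cI v)=0$ and $\eta_1^{-1}=\kappa^2\tau$, we have
\[
S^*\cM S=0\oplus\cM_Y\oplus\cM_\sharp,\qquad S^*\eta^{-1}S=\tau P_X+\eta_2^{-1}P_Z+\kappa^2\tau S^*P_YS.
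\]
Therefore $S^*(\eta^{-1}+\cM-\kappa^2\cT)S=\cA$. As $S$ is invertible, the claim follows.
\end{proof}

We treat $E^s$ and $E^\infty$ together. A \emph{test field} is either a plane wave $g(y)=\pp'e^{-ik\hat x\cdot y}$ with $\pp'\perp\hat x$, or a field $g(y)=4\pi\Upsilon_k(x-y)\pp'$ with $\operatorname{dist}(x,D)\ge1$. In both cases $\pp'\in\mathbb S^2$. Set
\begin{equation}\label{Sigma}
\Sigma:=(\cA^{-1}f_{E^{Inc}},f_g),\qquad \Sigma_{\bU}:=a^{-3}\sum_{m=1}^2\big[g(z_m)\cdot R_m+\Curl g(z_m)\cdot Q_m\big].
\end{equation}
Then $k^2a^3\Sigma/(4\pi)$ equals $\pp'\cdot E^\infty(\hat x)$ in the first case and $\pp'\cdot E^s(x)$ in the second. The quantity $\Sigma_{\bU}$ gives the dipole fields in the same way. Thus
\[
\Err(\bU)\simeq a^3\sup|\Sigma-\Sigma_{\bU}|.
\]
We abbreviate $b:=b(E^{Inc})$, $b':=b(g)$ and $\tilde\Sigma:=\Sigma_{\tilde\bU}$.

\subsection{A-priori estimates}

The following statements are proved in Section \ref{sec-pf-pre}.

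\begin{lemma}\label{lem-op}
The operator $\cM_Y$ is coercive. Moreover,
\[
\|\cI\|\lesssim\rho^3,\qquad \|G\|\lesssim1,\qquad \|\cW\|\lesssim a,\qquad \|P_X\cW P_X\|+\|(I-P_X)\cW(I-P_X)\|\lesssim a^2 .
\]
\end{lemma}

\begin{lemma}\label{lem-dip}
Uniformly over the test fields, $f_g=\cD^*b(g)+\OO(a)$ in $\LL(\Omega)$.
\end{lemma}

\begin{proposition}\label{prop-energy}
Let $\cF U(\hat x):=(I-\hat x\otimes\hat x)\int_\Omega e^{-i\kappa\hat x\cdot y}SU(y)\,dy$. Then
\begin{equation}\label{energy}
-\Im\langle\cA U,U\rangle=-\kappa^2\Im\sigma_1\,\|SU\|^2_{\LL(\Omega_1)}-\Im\sigma_2\,\|P_ZU\|^2+\frac{\kappa^3}{16\pi^2}\|\cF U\|^2_{\LL(\mathbb S^2)}.
\end{equation}
Moreover, for all $z_1,z_2\in\mathbb R^3$ and $q,r\in\C^3$,
\begin{equation}\label{nodark}
\big\|ie^{-ik\hat x\cdot z_1}\hat x\times q+e^{-ik\hat x\cdot z_2}(I-\hat x\otimes\hat x)r\big\|^2_{\LL(\mathbb S^2)}\ge\frac{2\pi}3\big(|q|^2+|r|^2\big).
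\end{equation}
Consequently, if $\mathbf A$ is a $9\times9$ matrix whose three middle rows and three middle columns vanish, then
\begin{equation}\label{norming}
\|\mathbf A\|\simeq\sup\big\{|\mathbf Ab(g)\cdot b(g')|:\ g,g'\text{ plane waves}\big\}.
\end{equation}
\end{proposition}

\section{Linear algebraic systems of the dimer}\label{sec-alg}

The three propositions of this section are proved in Section \ref{sec-pf-alg}. The first one is an exact reduction to $V$. By Lemma \ref{lem-op}, we may define
\[
\hG:=\sum_{n\ge0}(-G\cW)^nG=G+\OO(a),\qquad \hH:=P(\cA-\cW\hG\cW)|_V=\cH+\OO(a^4).
\]

\begin{proposition}\label{prop-schur}
If $\hH$ is invertible, then so is $\cA$, and
\begin{equation}\label{schur}
(\cA^{-1}f,f')=(\hG f,f')+\big(\hH^{-1}P(I-\cW\hG)f,\ P(I-\cW\hG)f'\big).
\end{equation}
For passive materials and $c\in V$, we have $-\Im\langle\hH c,c\rangle\ge\ell\|c\|^2$. If \eqref{bright} holds as well, then $-\Im\langle\hH c,c\rangle\gtrsim a^3\|c\|^2$. If $\sigma_1$ and $\sigma_2$ are real, then $\hH-\hH^*=\OO(a^3)$.
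\end{proposition}

Next we compare both the exact problem and \eqref{FL} with the matrix \eqref{H0}. On $V_1\oplus V_2^0$, put
\[
\cD_0(u,v):=\big(\mm_1u,\ 0,\ (I+\rho^3\bP_1^{(2)}\Gamma)\ee_2v\big).
\]

\begin{proposition}\label{prop-model}
Let Assumption \ref{A2} hold, and let $a$ and $\rho$ be smaller than a suitable constant. Then \eqref{bright} holds, and $\hH$ is unitarily equivalent to a matrix $\cH'$ with
\begin{equation}\label{tolH}
\cH'=\cH_0+\OO(a^2)+\begin{pmatrix}0&\OO(a\rho^3)\\ \OO(a\rho^3)&\OO(\rho^7)\end{pmatrix}.
\end{equation}
If $\cH'$ is invertible, then \eqref{maxwell} is uniquely solvable and $\Sigma$ has the form
\begin{equation}\label{form}
\big((\cH')^{-1}(\cD_0^*b+\xi),\ \cD_0^*b'+\xi'\big)+\OO(1),\qquad \xi,\xi'=\OO(a)+\big(0,\OO(\rho^4)\big).
\end{equation}
For $\sigma_1\sigma_2\neq0$, the last sentence also holds for \eqref{FL} and $\tilde\Sigma$, with another matrix $\cH'=\cH_0+\OO(a^2)$ and with $\xi,\xi'=\OO(a)$.
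\end{proposition}

In the regime \eqref{regime} with $t<1$, replacing $(\rho,\nn)$ by $(a^{1-t}/\alpha,\nn_0)$ is a relative change of order $\rho$. It modifies $\cH_0$ and $\cD_0$ only within the errors allowed in \eqref{tolH} and \eqref{form}. We make this replacement in the next statement, so that $\cC$ and $\cK$ do not depend on $a$. Set
\begin{equation}\label{eps}
\begin{gathered}
s:=a^h,\qquad s_2:=s+\rho^6,\qquad \Lambda:=\frac{\kappa\rho^2}{\sqrt{ss_2}},\\
\varepsilon:=s+\frac{a^2}s+\frac{s\rho^7}{s_2^2}+\frac{a\rho^3}{s_2}+\rho\min(1;\Lambda^2).
\end{gathered}
\end{equation}

\begin{proposition}\label{prop-stab}
Under the hypotheses of Theorem \ref{thm-FL}, every matrix $\cH'$ satisfying \eqref{tolH} is invertible for small $a$. We have $\|(\cH')^{-1}\|\lesssim1/s$ and
\begin{equation}\label{stab}
\|(\cH')^{-1}-\cH_0^{-1}\|\lesssim\min\Big(\frac\varepsilon s;\ (a^{1-h/2}+\rho)\|\cH_0^{-1}\|\Big).
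\end{equation}
Deleting $\xi$ and $\xi'$ changes \eqref{form} by $\OO(a/s)+o(\varepsilon/s)$. Off the critical curves, $s\cH_0^{-1}$ tends to $\diag(\Pi_1/c_1,\Pi_2/c_2)$, with $\Pi_1,\Pi_2$ as in Corollary \ref{cor}.
\end{proposition}

\section{Proof of the main results}\label{sec-main}

\subsection{Proof of Theorem \ref{thm-FL}}

Solvability follows from Propositions \ref{prop-model} and \ref{prop-stab}. Put $\Sigma_0:=\cD_0\cH_0^{-1}\cD_0^*b\cdot b'$. Since $a\le s+a^2/s\le\varepsilon$, the same propositions give
\begin{equation}\label{both}
|\Sigma-\Sigma_0|+|\tilde\Sigma-\Sigma_0|\lesssim\varepsilon/s.
\end{equation}
To obtain \eqref{abs}, we check that $\varepsilon\simeq a^\gamma$.

If $h\le6-6t$, then $s_2\simeq s$. The last term of $\varepsilon$ is at most $\rho\Lambda\simeq a\rho^3/s_2$. The other four terms have the exponents $h$, $2-h$, $7-7t-h$ and $4-3t-h$. The last two of these are at least $1-t$ and $1-h/2$, respectively, so $\gamma>0$.

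If $h\ge6-6t$, then $s_2\simeq\rho^6$ and $t>2/3$. The first term of $\varepsilon$ is dominated by the third. The other four terms have the positive exponents $2-h$, $h+5t-5$, $3t-2$ and $\max(1-t;\,1+t-h)$. This proves \eqref{abs}.

For \eqref{rel}, we use the second bound in \eqref{stab}, the estimate $\xi,\xi'=\OO(a+\rho^4)$, and the inequality $1\le\|\cH_0\|\|\cH_0^{-1}\|\lesssim(s+\rho)\|\cH_0^{-1}\|$. They yield
\[
|\Sigma-\Sigma_0|+|\tilde\Sigma-\Sigma_0|\lesssim(s+\rho+a^{1-h/2})\|\cH_0^{-1}\|.
\]
Since $\cD_0$ is bounded below, \eqref{norming} shows that the supremum of $|\Sigma_0|$ over plane waves is comparable to $\|\cH_0^{-1}\|$. Hence $\|E^\infty\|\simeq a^3\|\cH_0^{-1}\|\lesssim a^{3-h}$, and \eqref{rel} follows. \qed

\subsection{Proof of Theorem \ref{thm-unif}}\

\medskip\noindent(I). Invertibility. By Proposition \ref{prop-schur} and $\cH=\hH+\OO(a^4)$, both $-\Im\hH$ and $-\Im\cH$ are bounded below by a positive multiple of $a^3$ in case (i), and of $\ell$ in case (ii). By the Lax--Milgram lemma, both operators are invertible. Their inverses are $\OO(a^{-3})$ in case (i) and $\OO(\ell^{-1})$ in case (ii). Thus \eqref{maxwell} is uniquely solvable.

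Put $\mathbf A:=\cD\cH^{-1}P\cD^*$. Since $V\perp Y$, the estimate \eqref{norming} applies to $\mathbf A$. By \eqref{moments} and \eqref{Sigma},
\[
\Sigma_{\bU}=\mathbf Ab\cdot b'+\cD G\cD^*b\cdot b',
\]
and the last term is $\OO(1)$. From \eqref{schur} and Lemmas \ref{lem-op} and \ref{lem-dip}, we obtain
\begin{equation}\label{diff}
\Sigma-\Sigma_{\bU}=\big(\hH^{-1}(P\cD^*b+\xi),\ P\cD^*b'+\xi'\big)-\mathbf Ab\cdot b'+\OO(a),
\end{equation}
where $\xi,\xi'\in V$ are $\OO(a)$.

\medskip\noindent(II). Case (i). We have
\[
\hH^{-1}-\cH^{-1}=\hH^{-1}(\cH-\hH)\cH^{-1}=\OO(a\|\cH^{-1}\|).
\]
So \eqref{diff} gives $|\Sigma-\Sigma_{\bU}|\lesssim a(1+\|\cH^{-1}\|)$. By \eqref{bright}, $\dim V\le6$ and $\|\mathbf A\|\simeq\|\cH^{-1}\|$. For small $a$, \eqref{norming} therefore gives $1+a^{-3}\|E^\infty\|\simeq1+\|\cH^{-1}\|$. The estimates in (i) follow. The last assertion of (i) is part of Proposition \ref{prop-model}.

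\medskip\noindent(III). Case (ii). For $\mathbf w\in\C^9$ and $c:=\cH^{-1}P\cD^*\mathbf w$, we have
\[
\ell\|c\|^2\lesssim|\langle\cH c,c\rangle|=|\langle\mathbf w,\mathbf A\mathbf w\rangle|.
\]
The same argument applies to $\cH^*$. Hence $\|\cH^{-1}P\cD^*\|+\|\cD\cH^{-1}\|\lesssim(\|\mathbf A\|/\ell)^{1/2}$. Replacing $\hH^{-1}$ by $\cH^{-1}$ in \eqref{diff} costs $\OO(a^4/\ell^2)$. Since $a^2\le\ell\le\delta$, we get
\[
|\Sigma-\Sigma_{\bU}|\lesssim a\Big(\frac{\|\mathbf A\|}\ell\Big)^{1/2}+\frac{a^2}\ell+\frac{a^4}{\ell^2}+a\lesssim a\,\ell^{-1/2}(1+\|\mathbf A\|)^{1/2}.
\]
Now \eqref{norming} gives $\|\mathbf A\|\lesssim a^{-3}\|E^\infty\|+(1+\|\mathbf A\|)^{1/2}$. Hence $1+\|\mathbf A\|\lesssim1+a^{-3}\|E^\infty\|$, and (ii) follows. \qed

\subsection{Proof of Corollary \ref{cor}}

Part (a) follows from \eqref{both} and the limit in Proposition \ref{prop-stab}.

For (b), take $\sigma_1=\sigma_2=\sigma$ real. By \eqref{tolH} and Weyl's inequality, one of the ordered eigenvalues of $(\hH+\hH^*)/2$ equals $\sigma+\nu+\OO(a^2+a\rho^3+\rho^7)$. It is continuous in $\sigma$, so it vanishes at a point of the stated form. At this point $\|\hH^{-1}\|\gtrsim a^{-3}$, because $\hH-\hH^*=\OO(a^3)$. By step (II) above, also $\|\cH^{-1}\|\gtrsim a^{-3}$. Theorem \ref{thm-unif}(i) then gives $\|E^\infty\|\simeq1$. \qed

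\subsection{Proof of Theorem \ref{thm-sharp}}

In steps (I) and (II), $B_1$ is the unit ball and $\lambda_1=\pi^{-2}$. The shape $B_2$ is a centered spheroid with unit axis $\mathbf d$, chosen so that $V_2^0=\C\mathbf d$. By Section \ref{sec-app}, Assumption \ref{A2} holds, $\bP_1^{(1)}=m_0^2I$ with $m_0>0$, and $\bP_1^{(2)}=4\pi I$. We take $z_1=0$ and $z_2=-a^t\nn$, with $\nn$ fixed.

\medskip\noindent(I). The terms $s$ and $a^2/s$ of $\varepsilon$, and the case $h\ge2$.

Take $\mathbf d=\nn$. All our operators commute with the orthogonal maps that fix $\nn$. They therefore preserve the \emph{azimuthal} fields $\varphi(y)\,\nn\times y$, where $\varphi$ is invariant under rotations about the axis. These fields are orthogonal to gradients on each $\Omega_m$. So they have no $Y$ component, and they are annihilated by $\cM$ and $\ee$. The azimuthal part of $V$ is spanned by a real unit vector $u_0\in V_1$ with $\mm u_0=m_0\nn$. By Lemma \ref{lem-op} and formula \eqref{WXZ} below, $\cW$ has norm $\OO(a^2+a\rho^3)=o(a)$ on azimuthal fields.

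As both the incident field and the test field, we use
\[
g_0(x):=\frac3{8\pi i}\int_{\mathbb S^2}(\nn\times\theta)e^{ik\theta\cdot x}\,d\theta=\frac32\,j_1(k|x|)\,\nn\times\hat x,
\]
where $j_1$ is the spherical Bessel function. By bilinearity, $a^3|\Sigma-\tilde\Sigma|$ is at most a constant times the maximal far-field error for the incident field $g_0$. That error is in turn $\lesssim\Err(\tilde\bU)$.

The field $f_{g_0}$ is azimuthal. Its $X$ component is $f_0+\OO(a^2)$, where $f_0:=\frac12\nn\times y$. Its $Z$ component is $\OO(a)$, because $g_0(z_2)=0$. Also $(f_0,u_0)=m_0$. Expanding $\Phi_\kappa$ and using $\ee u_0=0$, we find
\[
(\cW u_0,u_0)=-((N^\kappa-N^0)u_0,u_0)=-\nu_0\kappa^2+\OO(a^3),
\]
where
\[
\nu_0:=-\frac1{8\pi}\iint|x-y|\,u_0(x)\cdot u_0(y)\,dx\,dy=\|\Phi_0*u_0\|^2_{\LL(\mathbb R^3)}>0 .
\]
The last equality follows by integration by parts, since $\Delta|x|=8\pi\Phi_0$ and $u_0$ has zero mean.

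Next, $\lambda_1$ is the largest eigenvalue of $N_X$, and $f_0\notin V_1$. Hence $(Gf_0,f_0)$ tends to a number $\nu_1>0$. Formula \eqref{schur} gives
\begin{equation}\label{axial}
\Sigma=\frac{m_0^2+o(a)}{\sigma_1-\nu_0\kappa^2+o(a^2)}+\nu_1+o(1).
\end{equation}
If \eqref{FL} is invertible, the same symmetry forces $\tilde R_m=0$ and $\tilde Q_m\parallel\nn$. The two remaining equations, written out in \eqref{FLscaled}, give
\begin{equation}\label{axialFL}
\tilde\Sigma=\frac{m_0^2+\OO(a^2)}{\sigma_1+\OO(a^2\rho^6)}+\OO(a^2).
\end{equation}

Let $h<2$. Then
\[
\Sigma-\tilde\Sigma=\nu_1+m_0^2\nu_0\kappa^2\sigma_1^{-2}+o(1+a^2s^{-2}).
\]
The first term is real and the second is purely imaginary, so they cannot cancel. Thus $\Err(\tilde\bU)\gtrsim a^{3-h+\min(h;\,2-h)}$. This proves (a) when $\gamma=\min(h;\,2-h)$.

Let $h\ge2$. The problem \eqref{maxwell} is solvable by Theorem \ref{thm-unif}. The denominator in \eqref{axial} has modulus $\simeq a^2$. Hence $\|\cA^{-1}f_{g_0}\|\lesssim a^{-2}$, and the far field is $\OO(a)$. Moreover, $|\Sigma|$ and $|\tilde\Sigma|$ are both $\gtrsim a^{-2}$, and
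\[
\tilde\Sigma^{-1}-\Sigma^{-1}=m_0^{-2}\nu_0\kappa^2+o(a^2).
\]
Therefore $|\Sigma-\tilde\Sigma|\gtrsim a^{-2}$, which proves (b).

\medskip\noindent(II). The last three terms of $\varepsilon$.

Suppose that $\gamma<\min(h;\,2-h)$. Then $s+a^2/s=o(\varepsilon)$, and $\varepsilon$ is comparable to one of its last three terms.

For $|\mathbf b|=1/2$, the pair $(B_2+\mathbf b,\ z_2-a\mathbf b)$ describes the same particle $D_2$ and also satisfies \eqref{regime}. We mark the quantities of this second description with the index $\mathbf b$, so that $\nn_{\mathbf b}/\rho_{\mathbf b}=\nn/\rho+\mathbf b$. The matrix $\cH_{0,\mathbf b}$ satisfies \eqref{tolH}. The vectors $\cD_0^*b$ and $\cD_0^*b'$ change only by terms of the size allowed for $\xi$ in \eqref{form}. The last sentence of Proposition \ref{prop-model}, together with Proposition \ref{prop-stab}, thus gives
\[
\tilde\Sigma_{\mathbf b}-\tilde\Sigma=\cD_0\big(\cH_{0,\mathbf b}^{-1}-\cH_0^{-1}\big)\cD_0^*b\cdot b'+o(\varepsilon/s).
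\]
The true field is the same in both descriptions. By \eqref{norming}, it suffices to choose $\mathbf d$ and $\mathbf b$ such that $\|\cH_{0,\mathbf b}^{-1}-\cH_0^{-1}\|\gtrsim\varepsilon/s$. Then (a) holds for at least one of the two descriptions.

Identify $V_1$ with $\C^3$ and $V_2^0$ with $\C$. Then $\cC=C_1\,\nn\times\mathbf d$ and $\cK=C_2(1+3(\nn\cdot\mathbf d)^2)$, with constants $C_1,C_2>0$. With $\Delta:=\sigma_1(\sigma_2-\rho^6\cK)-\kappa^2\rho^4|\cC|^2$, we have
\[
\cH_0^{-1}=\begin{pmatrix}\sigma_1^{-1}I&0\\0&0\end{pmatrix}+\frac1\Delta\begin{pmatrix}\sigma_1^{-1}\kappa^2\rho^4\,\cC\otimes\cC&-\kappa\rho^2\cC\\-\kappa\rho^2\cC^{\mathsf T}&\sigma_1\end{pmatrix}.
\]
\begin{enumerate}
\item Take $\mathbf d=\nn$ and $\mathbf b\parallel\nn$. Then $\cC=\cC_{\mathbf b}=0$ and $|\rho^6-\rho_{\mathbf b}^6|\simeq\rho^7$. The last diagonal entry changes by $\gtrsim\rho^7/s_2^2$.
\item Take $\mathbf d=\nn$ and $\mathbf b\perp\nn$. Then $\cC=0$, $|\cC_{\mathbf b}|\simeq\rho$ and $|\Delta_{\mathbf b}|\lesssim ss_2+a^2\rho^6\lesssim ss_2$. The off-diagonal block changes by $\gtrsim a\rho^3/(ss_2)$.
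\item Take $\mathbf d\perp\nn$ and $\mathbf b\parallel\nn\times\mathbf d$. Then $\cC\cdot\nn=0$, while $|\cC_{\mathbf b}\cdot\nn|\simeq\rho$ and $|\cC_{\mathbf b}|\simeq1$. Also $|\Delta_{\mathbf b}|\lesssim ss_2(1+\Lambda^2)$. The first diagonal block, applied to $\nn$, changes by $\gtrsim s^{-1}\rho\Lambda^2/(1+\Lambda^2)$.
\end{enumerate}
These bounds are comparable to the last three terms of $\varepsilon/s$. This completes the proof of (a).

\medskip\noindent(III). Proof of (c) and (d).

Let $B_1,B_2$ be balls of radius one, $z_1=0$ and $z_2=(0,0,-1)$, so that $\rho=a$. The fields
\[
g_1:=k^{-1}(0,\,0,\,\cos kx_1-\cos kx_2),\qquad g_2:=k^{-1}(\sin kx_2,\,\sin kx_1,\,0)
\]
are finite linear combinations of plane waves. They satisfy $\Curl g_1=kg_2$ and $\Curl g_2=kg_1$, and they vanish on the $x_3$ axis. With either of them as the test field, $\Sigma_{\bU}=0$ for every $\bU$. Hence $\Err(\bU)\gtrsim a^3|\Sigma|$.

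For (c), center $B_1$ at $\mathbf b=(1/2,0,0)$ and $B_2$ at the origin. Take $\lambda_1=\pi^{-2}$, $\lambda_2=1/3$ and $\sigma_1=\sigma_2=-ia$. By \eqref{tolH}, $\hH=-ia+\OO(a^2)$. Thus $\cA^{-1}=ia^{-1}P+\OO(1)$ and $\|E^\infty\|\lesssim a^2$.

Since $g_1(a\,\cdot)=\OO(a^2)$ on $\Omega$, the field $f_{g_1}$ is $\OO(a)$ in $X$ and $\OO(a^2)$ in $X^\perp$. Every $u\in V_1$ is odd about $\mathbf b$, so the quadratic term of the Taylor expansion at $\mathbf b$ does not contribute to $(u,f_{g_1})$. As in \eqref{taylor} below, we get $(u,f_{g_1})=g_2(a\mathbf b)\cdot\mm u+\OO(a^2\|u\|)$. For a plane wave with $H^{Inc}(0)=(0,1,0)$, it follows that $\Sigma=-m_0^2/2+\OO(a)$. So $\Err(\bU)\gtrsim a^3$, which proves (c).

For (d), center both balls at the origin. Take $\lambda_1=1$, $\lambda_2=2/5$, $\delta$ small and $\sigma_1=\sigma_2=-ia^2$. Then $V_1=\{0\}$. Since $\|\cM_\sharp-\cM_Z\|\lesssim a^6$, the projector $P$ is within $\OO(a^6)$ of the projector onto the gradients of homogeneous harmonic quadratics in $y-z_2/a$. These gradients have zero mean on $\Omega_2$, so $\cD P=\OO(a^3)$.

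Lemmas \ref{lem-op} and \ref{lem-dip} and formula \eqref{WXZ} now give $P\cW=\OO(a^2)$, $\hH=\OO(a^2)$ and $Pf_g=\OO(a)$ for every test field. As $-\Im\hH\ge a^2$, formula \eqref{schur} shows that $\|E^\infty\|\lesssim a^3$.

Use $g_2$ as both the incident field and the test field. The real field $f:=f_{g_2}$ is $\OO(a)$, because $b(g_2)=0$. Also $\|Pf\|\simeq a$, because $g_2(ay)=a\nabla(y_1y_2)+\OO(a^3)$ on $\Omega_2$. Hence $\Sigma=\langle\hH^{-1}Pf,Pf\rangle+\OO(a^2)$, and
\[
|\Im\langle\hH^{-1}Pf,Pf\rangle|\ge a^2\|\hH^{-1}Pf\|^2\gtrsim a^{-2}\|Pf\|^2\gtrsim1 .
\]
So $\Err(\bU)\gtrsim a^3$, which proves (d). \qed

\section{Proof of the a-priori estimates}\label{sec-pf-pre}

\subsection{Proof of Lemma \ref{lem-op}}

Let $w=\nabla\psi\in Y$, where $\psi$ has zero mean. Since $B_1$ is Lipschitz, $\psi$ has an extension $\tilde\psi\in H^1(\mathbb R^3)$ with $\|\nabla\tilde\psi\|\lesssim\|w\|$. The number $\langle\cM w,w\rangle^{1/2}$ is the norm of the projection of $w$, extended by zero, onto the gradients in $\LL(\mathbb R^3)$. It is therefore at least $|\langle w,\nabla\tilde\psi\rangle|/\|\nabla\tilde\psi\|\gtrsim\|w\|$. So $\cM_Y$ is coercive.

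If $\rho$ is small, the kernel $-\nabla\nabla\Phi_0(x-y)$ of $\cM$ is $\OO(\rho^3)$ on $\Omega_1\times\Omega_2$. Otherwise we use $\|\cM\|\le1$. In both cases $\|\cI\|\lesssim\rho^3\lesssim1$. By the spectral theorem, $G$ is bounded by $2/\delta$ on $X\oplus Z$. On $Y$ it equals $\cM_Y^{-1}$.

We have $T_\kappa(x)=\kappa T_1(\kappa x)$. The power series of the exponential expands $T_1$ in homogeneous terms of degree at least $-1$. Hence
\begin{equation}\label{kernel}
|\nabla^jT_\kappa(x)|\lesssim|x|^{-1-j}\qquad\text{for }j=0,1,2\text{ and }\kappa|x|\lesssim1 .
\end{equation}
Since $\kappa\operatorname{diam}\Omega\lesssim1$ and $|\Omega|\lesssim1$, the Schur test gives $\|\cT\|\lesssim1$, whatever the gap is. Now $S=\kappa^{-1}$ on $X$, and $S=\OO(1)$ on $X^\perp$. So the blocks of $\cW$ between $X$ and $X^\perp$ are $\OO(a)$, and the block on $X^\perp$ is $\OO(a^2)$.

Finally, the range of $\cT-N^\kappa$ consists of gradients, so $P_X\cW P_X=-P_X(N^\kappa-N^0)P_X$. On $\Omega_1\times\Omega_1$, the kernel of $N^\kappa-N^0$ is $i\kappa/(4\pi)+\OO(a^2)$. The constant does not contribute, because the fields of $X$ have zero mean. \qed

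\subsection{Proof of Lemma \ref{lem-dip}}

A field $u\in X$ is orthogonal to $\nabla y_i$ and $\nabla(y_iy_j)$. Thus $\int u=0$, and the matrix $\int y_iu_j$ is antisymmetric. Let $F$ be smooth on a ball of radius $\OO(1)$ that is centered at $z_1/a$ and contains $\Omega_1$. Taylor's formula gives
\begin{equation}\label{taylor}
(u,F)=\Curl F(z_1/a)\cdot\mm u+\OO\big(\|\nabla^2F\|_\infty\|u\|\big).
\end{equation}
The test fields are uniformly bounded in $C^2$ on a neighborhood of $D$ of fixed width. Hence, for $U=u+w+v$,
\[
(U,f_g)=(SU,g(a\,\cdot))=k^{-1}\Curl g(z_1)\cdot\mm u+g(z_1)\cdot\ee(w+\cI v)+g(z_2)\cdot\ee v+\OO(a\|U\|).
\]
In the term containing $\cI v$, we may replace $g(z_1)$ by $g(z_2)$, because $|z_1-z_2|\,\|\cI\|\lesssim a\rho^2\lesssim a$. The result is $(U,f_g)=\cD U\cdot b(g)+\OO(a\|U\|)$. \qed

\subsection{Proof of Proposition \ref{prop-energy}}

From $\Im\Phi_\kappa(y)=\frac\kappa{16\pi^2}\int_{\mathbb S^2}e^{i\kappa\hat x\cdot y}d\hat x$, we obtain
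\[
\Im T_\kappa(y)=\frac\kappa{16\pi^2}\int_{\mathbb S^2}(I-\hat x\otimes\hat x)e^{i\kappa\hat x\cdot y}\,d\hat x .
\]
The real part of $T_\kappa$ defines a self-adjoint operator, and $\cM$ is self-adjoint. So \eqref{energy} follows from the identity $\cA=S^*(\eta^{-1}+\cM-\kappa^2\cT)S$.

The left side of \eqref{nodark} equals
\[
\frac{8\pi}3\big(|q|^2+|r|^2\big)+2\operatorname{Re}\Big[i\,(q\times\bar r)\cdot\int_{\mathbb S^2}e^{-ik\hat x\cdot(z_1-z_2)}\hat x\,d\hat x\Big].
\]
By symmetry, the integral is parallel to $z_1-z_2$. Its length is therefore at most $\int_{\mathbb S^2}|\hat x_3|\,d\hat x=2\pi$. So the second term is bounded in modulus by $4\pi|q||r|\le2\pi(|q|^2+|r|^2)$. This proves \eqref{nodark}.

For the plane wave $g=\pp'e^{-ik\hat x\cdot y}$, the number $(q,0,r)\cdot b(g)$ is the $\pp'$ component of the field in \eqref{nodark}. Thus $|q|+|r|\lesssim\sup_g|(q,0,r)\cdot b(g)|$. Applying this twice, for a unit vector $\mathbf w\in\C^9$, we get
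\[
|\mathbf A^{\mathsf T}\mathbf w|\lesssim\sup_g|\mathbf w\cdot\mathbf Ab(g)|\le\sup_g|\mathbf Ab(g)|\lesssim\sup_{g,g'}|\mathbf Ab(g)\cdot b(g')|.
\]
The opposite inequality in \eqref{norming} holds because $|b(g)|\lesssim1$. \qed

\section{Derivation of the linear algebraic systems}\label{sec-pf-alg}

\subsection{Proof of Proposition \ref{prop-schur}}

The operator $\cA_0$ commutes with $P$, and $\hG$ inverts the compression of $\cA$ to $V^\perp$. Eliminating the $V^\perp$ component gives
\[
\cA^{-1}=\hG+(I-\hG\cW)\hH^{-1}P(I-\cW\hG).
\]
By the symmetry of $\cW$ and $\hG$, this is \eqref{schur}.

For $c\in V$, put $U:=c-\hG\cW c=c+\OO(a\|c\|)$. Then $PU=c$ and $\cA U=\hH c$, so
\[
\langle\hH c,c\rangle=\langle\cA U,U\rangle .
\]
We apply \eqref{energy}. Since $\kappa\|SU\|_{\LL(\Omega_1)}\ge\|P_XU\|$ and $V\subset X\oplus Z$, the first two terms add up to at least $\ell\|c\|^2$ for passive materials.

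By Lemma \ref{lem-dip}, $\cF U$ differs by $\OO(a\|c\|)$ from the field in \eqref{nodark} with $(q,0,r)=\cD c$. Hence
\[
\sqrt{2\pi/3}\,|\cD c|-\OO(a\|c\|)\le\|\cF U\|_{\LL(\mathbb S^2)}\lesssim\|c\|.
\]
Under \eqref{bright}, the lower bound gives $-\Im\langle\hH c,c\rangle\gtrsim a^3\|c\|^2$. For real detunings, the upper bound gives $\hH-\hH^*=\OO(a^3)$. \qed

\subsection{Proof of Proposition \ref{prop-model}}\

\medskip\noindent(I). The interaction terms.

Let $u\in X$ and $v\in Z$ be unit vectors. On $\Omega_1$ we have $\cM v=-\rho^3\Gamma\ee v+\OO(\rho^4)$. Therefore
\begin{equation}\label{image}
\cI v=\rho^3\cM_Y^{-1}\Gamma\ee v+\OO(\rho^4).
\end{equation}
Next, $(\cW v,u)=-\kappa(\cT v,u)-\kappa(\cT\cI v,u)$, and the last term is $\OO(a\rho^3)$. By \eqref{kernel}, $\nabla^2\cT v=\OO(\rho^3)$ near $\Omega_1$. Since $\nabla(\Phi_\kappa-\Phi_0)=\OO(a^2)$, we also have
\[
\Curl\cT v\,(z_1/a)=\int_{\Omega_2}\nabla\Phi_\kappa(z_1/a-y)\times v(y)\,dy=-\frac{\rho^2}{4\pi}\,\nn\times\ee v+\OO(\rho^3+a^2).
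\]
Hence \eqref{taylor} gives
\begin{equation}\label{WXZ}
(\cW v,u)=(\cW u,v)=\frac{\kappa\rho^2}{4\pi}(\nn\times\ee v)\cdot\mm u+\OO(a\rho^3+a^3).
\end{equation}
This step does not use Assumption \ref{A2}.

\medskip\noindent(II). The exact problem.

We have $\|\cM_\sharp-\cM_Z\|\lesssim\rho^6$. Integrating the two resolvents over the circle $|\lambda-\lambda_2|=\delta$ shows that the projectors $P_2$ and $P_2^0$ onto $V_2$ and $V_2^0$ differ by $\OO(\rho^6)$. Thus
\[
\mathcal U:=P_2\,(P_2^0P_2|_{V_2^0})^{-1/2}
\]
is a real unitary map from $V_2^0$ onto $V_2$, and $\mathcal Uv=v+\OO(\rho^6\|v\|)$.

The operator $\cM_Z-\lambda_2$ is self-adjoint and vanishes on $V_2^0$. For unit vectors $v,v'\in V_2^0$, this fact and \eqref{image} give
\[
\langle(\cM_\sharp-\lambda_2)\mathcal Uv,\mathcal Uv'\rangle=-\langle\cM_Y\cI v,\cI v'\rangle+\OO(\rho^{12})=-\rho^6\langle\cK v,v'\rangle+\OO(\rho^7).
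\]
Let $\cH'$ be the operator $\hH$ transported by $I\oplus\mathcal U$. By Lemma \ref{lem-op}, $\hH=P(\cA_0+\cW)|_V+\OO(a^2)$, and the diagonal blocks of $P\cW P$ are $\OO(a^2)$. Together with \eqref{WXZ}, this proves \eqref{tolH}.

By \eqref{image}, we also have $\cD(u+\mathcal Uv)=\cD_0(u,v)+\OO(\rho^4\|v\|)$. For small $\rho$, this and Assumption \ref{A2} give \eqref{bright}. Inserting the same expansion and Lemma \ref{lem-dip} into \eqref{schur} gives \eqref{form}.

\medskip\noindent(III). The Foldy--Lax system.

Put $q_m:=ka^{-3}\tilde Q_m$, $r_m:=a^{-3}\tilde R_m$, and
\begin{align*}
\mathbf T&:=k^2a^3\Upsilon_k(z_1-z_2)=\rho^3\Gamma+\OO(a^2\rho),\\
\mathbf Cq&:=ka^3\nabla\Phi_k(z_1-z_2)\times q=-\frac{\kappa\rho^2}{4\pi}\,\nn\times q+\OO(a^3|q|).
\end{align*}
Since $a\lesssim\rho$, we have $\mathbf T=\OO(\rho^3)$. The system \eqref{FL} becomes
\begin{equation}\label{FLscaled}
\begin{aligned}
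q_1&=\sigma_1^{-1}\mm_1\mm_1^*\big[iH^{Inc}(z_1)+\mathbf Tq_2+\mathbf Cr_2\big],\\
r_1&=\bP_1^{(2)}\big[E^{Inc}(z_1)+\mathbf Tr_2+\mathbf Cq_2\big],\\
q_2&=\kappa^2\eta_2\bP_2^{(1)}\big[iH^{Inc}(z_2)+\mathbf Tq_1-\mathbf Cr_1\big],\\
r_2&=\sigma_2^{-1}\ee_2\ee_2^*\big[E^{Inc}(z_2)+\mathbf Tr_1-\mathbf Cq_1\big].
\end{aligned}
\end{equation}
Introduce $u:=\sigma_1^{-1}\mm_1^*[\cdots]$ and $v:=\sigma_2^{-1}\ee_2^*[\cdots]$, with the brackets of the first and last lines. Then $q_1=\mm_1u$ and $r_2=\ee_2v$. Write $c=(u,v)$. For small $a$, the two middle equations determine $q_2$ and $r_1$ uniquely as affine functions of $c$:
\[
q_2=\OO(a^2)+\OO(a^2)c,\qquad r_1=\bP_1^{(2)}\big[E^{Inc}(z_1)+\rho^3\Gamma\ee_2v\big]+\OO(a^2)+\OO(a^2)c .
\]
We substitute these into the equations for $u$ and $v$. Observe that
\[
-\mm_1^*\mathbf C\ee_2=\kappa\rho^2\cC+\OO(a^3),\qquad \ee_2^*\mathbf C\mm_1=\kappa\rho^2\cC^*+\OO(a^3),
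\]
and that $\rho^3|g(z_1)-g(z_2)|\lesssim a$ for every test field, including $E^{Inc}$. So \eqref{FL} is equivalent to
\[
(\cH_0+\OO(a^2))\,c=\cD_0^*b+\OO(a).
\]
The same substitution in \eqref{Sigma} gives $\tilde\Sigma=(c,\cD_0^*b'+\OO(a))+\OO(1)$. \qed

\subsection{Proof of Proposition \ref{prop-stab}}\

\medskip\noindent(I). The weighted inverse of $\cH_0$.

With $\Theta:=\diag(\sqrt s,\sqrt{s_2})$, we have
\[
\Theta^{-1}\cH_0\Theta^{-1}=\begin{pmatrix}\hat c&\Lambda\cC\\ \Lambda\cC^*&L\end{pmatrix},\qquad \hat c:=\frac{\sigma_1}s\to c_1,\qquad L\to L_0:=p\,c_2-(1-p)\cK,
\]
where $p:=\lim s/s_2$. Here $p=1$ for $h<6-6t$, and $p=0$ for $h>6-6t$. The matrix $\cK$ is positive definite, since $\bP_1^{(2)}>0$ and $\Gamma\ee_2$ is injective. If $0<p<1$, then $\Im c_2<0$ by hypothesis. In all cases,
\begin{equation}\label{L0}
\langle L_0v,v\rangle\neq0\qquad\text{for }v\ne0 .
\end{equation}
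Moreover, $\Lambda^2\simeq\min(a^{2(3-2t-h)};\,a^{2t-h})$. Thus $\Lambda\to0$ if $h<h_*$, $\Lambda\simeq1$ if $h=h_*$, and $\Lambda\to\infty$ if $h>h_*$.

We claim that $\mathcal S:=L-\hat c^{-1}\Lambda^2\cC^*\cC$ has a bounded inverse as $a\to0$. Otherwise, along a sequence, there are unit vectors $v_a\to v$ with $\mathcal Sv_a\to0$, and $\Lambda\to\Lambda_0\in[0,\infty]$. There are three cases.
\begin{itemize}
\item If $\Lambda_0=0$, then $L_0v=0$.
\item If $\Lambda_0=\infty$, then $\cC v=0$. Hence $\langle\mathcal Sv_a,v\rangle=\langle Lv_a,v\rangle$, and so $\langle L_0v,v\rangle=0$.
\item If $0<\Lambda_0<\infty$, then $h=h_*$, so $\Im c_1<0$ and $\Im c_2<0$. We have $\langle L_0v,v\rangle=\Lambda_0^2\|\cC v\|^2/c_1$. The left side has non-positive imaginary part, while $\Im(1/c_1)>0$. So both sides vanish.
\end{itemize}
Each case contradicts \eqref{L0}, and the claim follows.

It follows that $\Lambda^2\cC^*\cC\mathcal S^{-1}=\hat c(L\mathcal S^{-1}-I)$ is bounded. Since $\cC$ is a fixed matrix, $\|\cC v\|\lesssim\|\cC^*\cC v\|$. Hence $\|\cC\mathcal S^{-1}\|\lesssim\min(1;\Lambda^{-2})$. The symmetric matrix $\cR:=\Theta\cH_0^{-1}\Theta$ has the blocks
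\[
\cR_{11}=\hat c^{-1}+\hat c^{-2}\Lambda^2\cC\mathcal S^{-1}\cC^*,\qquad \cR_{12}=\cR_{21}^{\mathsf T}=-\hat c^{-1}\Lambda\cC\mathcal S^{-1},\qquad \cR_{22}=\mathcal S^{-1}.
\]
Therefore
\begin{equation}\label{Rbound}
\|\cR\|\lesssim1,\qquad \|\cR_{12}\|=\|\cR_{21}\|\lesssim\mu:=\min(\Lambda;\Lambda^{-1}).
\end{equation}

\medskip\noindent(II). The perturbation.

Put $\varepsilon_1:=a^2/s$, $\varepsilon_2:=\rho\Lambda$ and $\varepsilon_3:=\rho^7/s_2$. Since $s_2\ge\rho^6$, we have $\varepsilon_2^2\lesssim\varepsilon_1$ and $\varepsilon_3\le\rho$. By \eqref{tolH},
\[
\cE:=\Theta^{-1}(\cH'-\cH_0)\Theta^{-1}=\OO(\varepsilon_1)+\begin{pmatrix}0&\OO(\varepsilon_2)\\ \OO(\varepsilon_2)&\OO(\varepsilon_3)\end{pmatrix}.
\]
In particular, $\|\cE\|\lesssim a^{1-h/2}+\rho\to0$. So $\cR':=\Theta(\cH')^{-1}\Theta$ exists and is bounded, and $\|(\cH')^{-1}\|\lesssim1/s$.

Let $\omega:=\sqrt{s/s_2}$ and $\Xi:=\diag(1,\omega)$. Then $s\cH_0^{-1}=\Xi\cR\Xi$, and
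\begin{equation}\label{resolvent}
s\big((\cH')^{-1}-\cH_0^{-1}\big)=\Xi\cR\,(-\cE+\cE\cR'\cE)\,\cR\Xi .
\end{equation}
By \eqref{Rbound}, the first block row of $\cR\Xi$ is $\OO(1)$, and the second is $\OO(\mu+\omega)$. The matrix $\Xi\cR$ is its transpose. Hence the norm of \eqref{resolvent} is at most a constant times
\[
\varepsilon_1+\varepsilon_2(\mu+\omega)+\varepsilon_3(\mu+\omega)^2+\big(\varepsilon_1+\varepsilon_2+\varepsilon_3(\mu+\omega)\big)^2
\lesssim\varepsilon_1+\varepsilon_3\omega^2+\varepsilon_2\omega+\varepsilon_2\mu .
\]
Here we used $\varepsilon_2^2\lesssim\varepsilon_1$ and $\varepsilon_3\mu^2\le\varepsilon_2\mu$. The four terms on the right are comparable to the last four terms of $\varepsilon$. This proves the first bound in \eqref{stab}.

The second bound follows from \eqref{resolvent} once we know that
\begin{equation}\label{square}
\|\cR\Xi\|^2\lesssim\|\Xi\cR\Xi\|.
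\end{equation}
If $h\le6-6t$, then $\omega\simeq1$, and \eqref{square} follows from $\|\cR\|\lesssim1$. If $h>6-6t$, then $L^{-1}$ is bounded. The relation $\Lambda\cC^*\cR_{11}+L\cR_{21}=0$ then gives $\|\cR_{21}\|\lesssim\Lambda\|\cR_{11}\|$. Multiplying by $\|\cR_{21}\|\lesssim\Lambda^{-1}$, we get $\|\cR_{21}\|^2\lesssim\|\cR_{11}\|$. Thus $\|\cR\Xi\|^2\lesssim\|\cR_{11}\|+\omega^2\|\cR_{22}\|$, which implies \eqref{square}.

\medskip\noindent(III). The terms $\xi$ and $\xi'$.

Their $\OO(a)$ parts contribute $\OO(a/s)$ to \eqref{form}. The second block row and the second block column of $s(\cH')^{-1}$ are $\OO(\omega\mu+\omega^2+\varepsilon)$. Moreover,
\[
\rho^4\omega\mu\le\rho^3\varepsilon_2\omega=o(\varepsilon),\qquad \rho^4\omega^2=\frac{s\rho^4}{s_2}\le\rho^{1/2}\Big(s+\frac{s\rho^7}{s_2^2}\Big)=o(\varepsilon).
\]
So their $\OO(\rho^4)$ parts contribute $o(\varepsilon/s)$.

\medskip\noindent(IV). The limit.

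Off the critical curves, $\mu\to0$, so $\cR_{12}$ and $\cR_{21}$ tend to zero. If $\Lambda\to0$, then $\cR\to\diag(1/c_1,L_0^{-1})$.

Suppose that $\Lambda\to\infty$. Then $\cC^*\cR_{11}=-\Lambda^{-1}L\cR_{21}\to0$. Applying the projector $\Pi_1$ onto $\ker\cC^*$ to the relation $\hat c\,\cR_{11}+\Lambda\cC\cR_{21}=I$ gives $\Pi_1\cR_{11}=\Pi_1/\hat c$. Hence $\cR_{11}\to\Pi_1/c_1$. If also $h<6-6t$, then $L\to c_2$, and the same argument gives $\cR_{22}\to\Pi_2/c_2$.

Finally, $\omega\to1$ for $h<6-6t$, and $\omega\to0$ for $h>6-6t$. Since $s\cH_0^{-1}=\Xi\cR\Xi$, the stated limit follows in all four cases. \qed

\section{Appendix}\label{sec-app}

\subsection{The ball}

On the unit ball, the largest eigenvalue of $N_X$ is $\pi^{-2}$. Its eigenspace consists of the magnetic dipole modes
\[
j_1(\pi|y|)\,q\times y/|y|,\qquad q\in\C^3,
\]
see \cite[Section 5]{ALZ} and \cite{FMQS}. These fields are odd. Since $j_1>0$ on $(0,\pi]$, the moment $\mm$ of such a field is a fixed positive multiple of $q$. So $\mm_1$ is injective, and $\mm_1\mm_1^*=m_0^2I$ with $m_0>0$.

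The Magnetization operator of the ball vanishes on $\mathbb H_0(\div=0)$ and is the identity on $\nabla H^1_0$. Let $\psi$ be a homogeneous harmonic polynomial of degree $n\ge1$. Inside the ball, the single layer potential of its normal derivative $n\psi$ is $n\psi/(2n+1)$. Hence
\[
\cM\nabla\psi=\frac n{2n+1}\nabla\psi .
\]
These gradients are complete in the orthogonal complement of the first two spaces. Thus $1/3$ and $2/5$ are isolated eigenvalues, corresponding to $n=1$ and $n=2$. The eigenspace of $1/3$ consists of the constant fields. In particular, $\bP_1^{(2)}=4\pi I$.

\subsection{Nearly spherical spheroids}

Let $B_2$ be the image of the unit ball under a matrix $A$ close to $I$. The change of variables $F\mapsto|\det A|^{1/2}F(A\,\cdot)$ is unitary. It turns $\cM_Z$ into the compression to the unit ball of the Fourier multiplier
\[
\frac{A^{-\mathsf T}\zeta\otimes A^{-\mathsf T}\zeta}{|A^{-\mathsf T}\zeta|^2}.
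\]
This operator depends continuously on $A$ in norm. So the spectrum of $\cM_Z$ near $1/3$ has total multiplicity three.

On an ellipsoid, the constant fields along the principal axes are eigenfunctions of $\cM_Z$, and the eigenvalues are the depolarization factors. For a spheroid that is not a ball, the axial factor differs from the two transverse ones; see \cite[Section 5.3]{BH}. These three eigenvalues exhaust the spectrum near $1/3$. Hence the axial factor $\lambda_2$ is a simple isolated eigenvalue with $V_2^0=\C\mathbf d$, and $\ee_2$ is injective.

\end{document}
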